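\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nbc}{\mathbf{nbc}}

\title[Topological line arrangements, three lines at a time]{The cohomology ring of a topological line arrangement, three lines at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sugawara showed that the complement of a topological line arrangement in $\bC P^2$ has the Orlik--Solomon algebra as its integral cohomology ring. We give a short proof, in which the naturality of duality reduces every cup product to an arrangement of three lines. We also show that the theorem remains true when local flatness and transversality are dropped.
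\end{abstract}

\maketitle

\section{Introduction}

A \textit{complex line arrangement} is a finite set of projective lines in $\bC P^2$. By the work of Arnol'd \cite{arn}, Brieskorn \cite{bri}, and Orlik and Solomon \cite{orl-sol}, the cohomology ring of its complement has a presentation that depends only on which lines are concurrent. Ruberman and Starkston \cite{rub-sta} introduced the larger class of \textit{topological line arrangements}, whose members are locally flat spheres that meet as lines do. These spheres come with no linear equations, so the classical logarithmic forms are not available. Nevertheless, Sugawara proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{sug}}]\label{thm:main}
For every topological line arrangement $\cA$, with complement $U(\cA)$ and projective Orlik--Solomon algebra $A^*(\cA)$, there is an isomorphism of graded rings $A^*(\cA)\cong H^*(U(\cA);\bZ)$.
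\end{theorem}

Two proofs appear in \cite{sug}. Both start from a regular neighborhood of the arrangement, decompose its boundary, and find a basis of $H_2(U(\cA))$ made of tori in the link exteriors of the intersection points. The first then constructs dual $3$-manifolds and intersects them. The second, which is the simplest earlier proof we know, expresses the longitudes of the tori by linking numbers and evaluates every product on every torus.

The aim of this note is a simpler proof of Theorem \ref{thm:main}. Duality identifies $H^2$ of the complement with $H_1$ of the union of the lines, and this identification is compatible with passing to subarrangements. It is therefore enough to look at three lines, and there are two cases.
\begin{itemize}
\item Three concurrent lines form a wedge of spheres, so their complement has $H^2=0$. This gives the Orlik--Solomon relations, signs included.
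\item Three non-concurrent lines have a complement with $H^2\cong\bZ$, generated by a product. This gives a basis in degree two.
\end{itemize}
No regular neighborhood, boundary manifold or link of a multiple point is needed, and no orientation has to be tracked. The local hypotheses enter only once, at a double point of a triangle. Replacing that step by a degree argument gives a stronger statement.

\begin{theorem}\label{thm:wild}
Let $\cA$ be a nonempty finite set of topologically embedded $2$-spheres in $\bC P^2$, possibly wild. Suppose that each represents $[\bC P^1]$ and that any two have exactly one common point. Then $A^*(\cA)\cong H^*(U(\cA);\bZ)$ as graded rings.
\end{theorem}

The ingredients have a history. The loops of Lemma \ref{lem:union} are those of \cite[Section 3.1]{sug}, and the homology groups of the complement are found by duality in \cite[Section 3.3]{sug}. The exact sequence in Lemma \ref{lem:dual} is standard for plane curves; see \cite[Proposition 3.3]{yos}. For hyperplane arrangements, Alexander duality was used by Bj\"orner and Ziegler \cite{bjo-zie} and by Falk \cite{fal}, and local cohomology by Jozsa and Rice \cite{joz-ric}. Assembling cohomology from subarrangements goes back to Brieskorn \cite{bri}. Showing that a class vanishes because it comes from a subarrangement is also a familiar device; see for instance \cite[Section 2]{yos}. In particular, Lemma \ref{lem:pencil} is a homological form of the classical fact that the complement of three concurrent complex lines fibers over a thrice-punctured sphere. Our observation is that these ideas make the geometric constructions of \cite{sug} unnecessary. The results of \cite{sug} on homotopy types and minimality are a separate matter and are not treated here.

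Section \ref{sec:prelim} contains the definitions. Section \ref{sec:groups} determines the cohomology groups, and Section \ref{sec:ring} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:wild} proves Theorem \ref{thm:wild}. The textbook duality theorem that we use is stated in Section \ref{sec:app}.

\vspace{3mm}

\textbf{Convention.}
All (co)homology has integer coefficients, cup products are written by juxtaposition, and $M=\bC P^2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological line arrangements}

\begin{definition}
A \textit{topological line arrangement} is a set $\cA=\{L_0,\dots,L_n\}$ of oriented, locally flat $2$-spheres in $M$, called \textit{lines}, such that each $L_i$ represents $[\bC P^1]$, and $L_i\cap L_j$ is a single positive transverse intersection point $P_{ij}$ whenever $i\ne j$.
\end{definition}

Transversality means that there is a topological chart $(z,w)$ at $P_{ij}$, with values in $\bC^2$, in which the two lines are $\{z=0\}$ and $\{w=0\}$. For a nonempty subset $I\subset\{0,\dots,n\}$, put
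\[
V_I=\bigcup_{i\in I}L_i,\qquad U_I=M\setminus V_I .
\]
When $I$ contains all the indices, we write $V$ and $U=U(\cA)$.

\subsection{Orlik--Solomon algebra}

For an intersection point $P$, let $\min P$ be the least index of a line through $P$. Put
\[
\nbc(\cA)=\{(j,k)\mid 1\le j<k\le n,\ \min P_{jk}=j\}.
\]
We use the same description of the algebra as \cite[Section 2.2]{sug}.

\begin{definition}\label{def:os}
The \textit{Orlik--Solomon algebra} is $A^*(\cA)=\bZ\oplus A^1\oplus A^2$, where $A^1$ is free on $e_1,\dots,e_n$ and $A^2$ is free on the symbols $f_{jk}$, $(j,k)\in\nbc(\cA)$. The product on $A^1$ is alternating. For $1\le i<j\le n$ and $k=\min P_{ij}$, it is given by
\[
e_ie_j=
\begin{cases}
f_{ij} & (k=i),\\
f_{kj}-f_{ki} & (0<k<i),\\
0 & (k=0).
\end{cases}
\]
\end{definition}

\section{Cohomology groups}\label{sec:groups}

\subsection{The homology of $V$}

The space $V$ consists of spheres glued at finitely many points, so it is a connected finite $2$-dimensional CW complex with the lines as subcomplexes. For $(j,k)\in\nbc(\cA)$, choose a loop $\ell_{jk}$ that runs from $P_{0j}$ to $P_{jk}$ in $L_j$, then to $P_{0k}$ in $L_k$, and back to $P_{0j}$ in $L_0$.

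\begin{lemma}\label{lem:union}
The classes $[L_0],\dots,[L_n]$ form a basis of $H_2(V)$. The classes $[\ell_{jk}]$, $(j,k)\in\nbc(\cA)$, form a basis of $H_1(V)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $V'=L_0\cup\dots\cup L_{n-1}$ and $F=V'\cap L_n$. Labelling each $P\in F$ by $\min P$, we see that $F$ consists of the distinct points $P_{0n}$ and $P_{jn}$, $(j,n)\in\nbc(\cA)$. The Mayer--Vietoris sequence gives $H_2(V)=H_2(V')\oplus H_2(L_n)$ and an exact sequence
\[
0\to H_1(V')\to H_1(V)\xrightarrow{\partial}\widetilde H_0(F)\to0 .
\]
The elements $\partial[\ell_{jn}]=\pm([P_{jn}]-[P_{0n}])$ form a basis of $\widetilde H_0(F)$. By induction, the remaining loops form a basis of $H_1(V')$.
\end{proof}

\subsection{The cohomology of $U$}

Lemma \ref{lem:union} applies to every subarrangement. In particular, each $V_I$ has free homology.

\begin{lemma}\label{lem:dual}
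We have $H^0(U_I)=\bZ$ and $H^q(U_I)=0$ for $q\ge3$. There are isomorphisms
\[
H^1(U_I)\cong\Bigl\{\sum_{i\in I}a_i[L_i]\in H_2(V_I)\Bigm|\sum_{i\in I}a_i=0\Bigr\},
\qquad
H^2(U_I)\cong H_1(V_I),
\]
under which restriction from $U_I$ to $U$ corresponds to the map induced by $V_I\subset V$.
\end{lemma}

\begin{proof}
By the duality \eqref{eq:dual}, the cohomology sequence of the pair $(M,U_I)$ becomes an exact sequence
\[
H_{4-q}(V_I)\to H_{4-q}(M)\to H^q(U_I)\to H_{3-q}(V_I)\to H_{3-q}(M),
\]
which is natural in $I$. For $q=0$ it gives $H^0(U_I)\cong H_4(M)=\bZ$. Every $[L_i]$ maps to the generator $[\bC P^1]$ of $H_2(M)$, so the first arrow is onto for all $q\ge1$. Hence
\[
H^q(U_I)\cong\ker\bigl(H_{3-q}(V_I)\to H_{3-q}(M)\bigr)\qquad(q\ge1),
\]
and these kernels are the stated groups.
\end{proof}

Let $\alpha_i\in H^1(U)$ be the class corresponding to $[L_i]-[L_0]$. Then $\alpha_0=0$, and $\alpha_1,\dots,\alpha_n$ is a basis of $H^1(U)$. Since $2\alpha_i^2=0$ and $H^2(U)$ is free, we have $\alpha_i^2=0$.

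\section{Cohomology rings}\label{sec:ring}

\subsection{Three concurrent lines}

\begin{lemma}\label{lem:pencil}
If three distinct lines $L_i,L_j,L_k$ have a common point, then
\[
(\alpha_i-\alpha_k)(\alpha_j-\alpha_k)=0 .
\]
\end{lemma}

\begin{proof}
Let $I=\{i,j,k\}$. The two factors correspond to $[L_i]-[L_k]$ and $[L_j]-[L_k]$, so by Lemma \ref{lem:dual} they are restrictions of classes on $U_I$. Their product therefore comes from $H^2(U_I)\cong H_1(V_I)$. This group is zero, because $V_I$ is a wedge of three $2$-spheres.
\end{proof}

\subsection{Three non-concurrent lines}

\begin{lemma}\label{lem:triangle}
For $(j,k)\in\nbc(\cA)$, the product $\alpha_j\alpha_k$ corresponds to $\pm[\ell_{jk}]$ under the isomorphism $H^2(U)\cong H_1(V)$.
\end{lemma}

\begin{proof}
By the naturality in Lemma \ref{lem:dual}, we may delete the other lines and assume that $\cA=\{L_0,L_j,L_k\}$. Then $H^2(U)\cong H_1(V)=\bZ[\ell_{jk}]$, and we must show that $\alpha_j\alpha_k$ is a generator. It suffices to find a $2$-cycle in $U$ on which it takes the value $\pm1$.

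Take a chart at $P_{jk}$ that misses $L_0$ and in which $L_j=\{z=0\}$ and $L_k=\{w=0\}$. Consider a small torus $T=\{|z|=|w|=\varepsilon\}\subset U$. Its first circle factor bounds a disk that crosses $L_j$ once and misses the other two lines. Its second factor bounds such a disk for $L_k$. Up to sign, the value of $\alpha_i$ on the boundary of a disk is the intersection number of the disk with $[L_i]-[L_0]$ (see Section \ref{sec:app}). So $\alpha_j$ takes the values $\pm1,0$ on the two factors, and $\alpha_k$ takes the values $0,\pm1$. Hence $\langle\alpha_j\alpha_k,[T]\rangle=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:union}, \ref{lem:dual} and \ref{lem:triangle}, the assignment
\[
1\mapsto1,\qquad e_i\mapsto\alpha_i,\qquad f_{jk}\mapsto\alpha_j\alpha_k
\]
carries a basis of $A^*(\cA)$ to a basis of $H^*(U)$. To check that it is multiplicative, let $1\le i<j\le n$ and $k=\min P_{ij}$. If $k=i$, there is nothing to prove. If $k<i$, expanding Lemma \ref{lem:pencil} gives
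\[
\alpha_i\alpha_j=\alpha_k\alpha_j-\alpha_k\alpha_i .
\]
For $k>0$ this is the second rule of Definition \ref{def:os}. For $k=0$ it is the third, since $\alpha_0=0$.
\end{proof}

\section{Arrangements of wild spheres}\label{sec:wild}

Local flatness and transversality were used only to produce the torus in Lemma \ref{lem:triangle}. Without them, a suitable cycle can be obtained from the coordinate triangle.

\begin{proof}[Proof of Theorem \ref{thm:wild}]
The union $V$ is still a finite CW complex as an abstract space, and \eqref{eq:dual} puts no condition on its embedding. So everything above applies except the second paragraph of the proof of Lemma \ref{lem:triangle}. It remains to take three spheres $L_0,L_1,L_2$ with no common point and to find $t\in H_2(U)$ with $\langle\alpha_1\alpha_2,t\rangle=\pm1$.

By Lemma \ref{lem:dual}, $H^2(M\setminus L_i)=0$, so the line bundle $\cO(1)$ is topologically trivial on $M\setminus L_i$. Multiply a unit section there by the distance to $L_i$ and extend by zero. This gives a continuous section $s_i$ of $\cO(1)$ on $M$ whose zero set is $L_i$. The three sections have no common zero, so they define a map
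\[
g=[s_0:s_1:s_2]\colon M\to M\qquad\text{with}\qquad g^*\cO(1)\cong\cO(1).
\]
As $c_1(\cO(1))$ generates the ring $H^*(M)$, the map $g$ has degree one.

Let $W\cong(\bC^*)^2$ be the complement of the three coordinate lines. Then $g^{-1}(W)=U$, so $g\colon U\to W$ is proper, and $g_*[U]=[W]$ for the locally finite fundamental classes. Let $x,y$ be a basis of $H^1(W)$. By Poincar\'e duality, a generator of $H_2(W)$ can be written as $c\cap[W]$ with $c\in H^2_c(W)$. Put $t=g^*c\cap[U]\in H_2(U)$. The projection formula gives $g_*t=c\cap[W]$, and therefore
\[
\langle (g^*x)(g^*y),t\rangle=\langle xy,c\cap[W]\rangle=\pm1 .
\]
Since $\alpha_1,\alpha_2$ is a basis of $H^1(U)$, the product $(g^*x)(g^*y)$ is an integer multiple of $\alpha_1\alpha_2$. Hence $\langle\alpha_1\alpha_2,t\rangle=\pm1$.
\end{proof}

\section{Appendix: Duality}\label{sec:app}

Let $K\subset M$ be compact and locally contractible. Poincar\'e--Alexander--Lefschetz duality states that cap product with the orientation class is an isomorphism $H^{4-q}(K)\cong H_q(M,M\setminus K)$, natural with respect to inclusions $K\subset K'$; see \cite[Theorem 3.44]{hat} and \cite[Section VI.8]{bre}. When $H_*(K)$ is finitely generated and free, the universal coefficient theorem turns this into
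\begin{equation}\label{eq:dual}
H^q(M,M\setminus K)\cong H_{4-q}(K),
\end{equation}
with the same naturality. We use it for $K=V_I$ and for $K=M$.

For a locally flat line $L_i$, the class $\tau_i\in H^2(M,M\setminus L_i)$ corresponding to $[L_i]$ is, up to sign, the Thom class of $L_i$; see \cite[Section VIII.11]{dol}. It takes the value $\pm1$ on a small normal disk and the value $0$ on a disk that misses $L_i$. By the definition of $\alpha_i$, its coboundary in $H^2(M,U)$ is $\tau_i-\tau_0$. Thus $\langle\alpha_i,[\partial D]\rangle=\pm\langle\tau_i-\tau_0,[D]\rangle$ for every disk $D$ with boundary in $U$. This is the intersection number used in Lemma \ref{lem:triangle}.

\end{document}
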